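\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{booktabs}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spr}{\operatorname{spr}}
\numberwithin{equation}{section}

\title[Synchronizability of networks at finite delay]{Synchronizability of delay-coupled networks: a sharp universal classification at finite delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the rotational symmetry and radial monotonicity of master stability, found by Flunkert, Yanchuk, Dahms and Sch\"oll in the limit of large delay, have an exact counterpart for every delay $\tau$ and every bounded synchronized solution. The stability margin $\beta$, the inverse of the largest amplification of a disturbance, satisfies $\beta(\gamma)^2\ge\beta(\gamma_0)^2-\pi^2/\tau^2$ for all coupling eigenvalues with $|\gamma|\le|\gamma_0|$. The constant $\pi$ is optimal. This classifies networks of arbitrary size and topology. For periodic orbits of period $T$ in dimension $d$ we obtain the universal form of the master stability function itself whenever $dT/\tau\to0$, and we show that it can fail for $dT\approx\tau$.
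\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonlinear oscillators that exchange signals can lock onto a common trajectory. This may happen even if the trajectory is chaotic and the signals travel for much longer than any internal time scale. Coupled semiconductor lasers are the best studied example \cite{SOR13}. A basic question is which networks allow such synchronization.

Flunkert, Yanchuk, Dahms and Sch\"oll \cite{FLU10,FLU11} gave a simple answer for large delay. The stable eigenvalues of the coupling matrix fill a disc around the origin, so that a network enters only through its row sum and the modulus of its largest transversal eigenvalue. Their derivation is asymptotic, and for chaotic dynamics it rests on a heuristic expansion in periodic orbits.

In applications the delay is finite, and a synchronized state is useful only if it withstands noise and parameter mismatch. A negative transversal Lyapunov exponent does not guarantee this, as the phenomenon of bubbling shows \cite{ASH94}. In this paper we therefore keep track of how strongly disturbances are amplified. The classification then becomes a theorem for every delay and every kind of dynamics, with an explicit error term that cannot be improved.

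\section{Structure of master stability at finite delay}

The master stability function (MSF) $\lambda(\gamma)$ is the largest Lyapunov exponent of perturbations that belong to an eigenvalue $\gamma$ of the coupling matrix \cite{PEC98}. Its behavior for $\tau\to\infty$ is rigorously understood for a given fixed point (FP) or periodic orbit (PO) in the synchronization manifold (SM). The spectral theory is due to Lichtner et al.\ \cite{LIC11} and Sieber et al.\ \cite{SIE13}, and it was applied to networks by Maia et al.\ \cite{MAI18}. For FPs, stability at large delay is related to stability at all delays in \cite{YAN22}. These works keep the orbit fixed while $\tau$ grows.

For chaotic dynamics, a logarithmic dependence of the MSF on $|\gamma|$ has been obtained for Bernoulli maps, whose linearization is constant \cite{ENG11}, and by scaling arguments for weak chaos \cite{HEI11,HEI13}. A nearly circular stability region was also found for spiking with period close to $\tau$ \cite{LEH11}, which led the authors of \cite{FLU11} to suggest that the structure holds more generally.

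We prove three statements. They involve the stability margin $\beta(\gamma)\ge0$ defined below, which is positive exactly when the perturbations belonging to $\gamma$ decay uniformly and exponentially. The main one is that, for every delay and every bounded synchronized solution,
\begin{equation}\label{eq:main}
  \beta(\gamma)^2\ \ge\ \beta(\gamma_0)^2-\frac{\pi^2}{\tau^2}
  \qquad\text{whenever }|\gamma|\le|\gamma_0| ,
\end{equation}
and that $\pi$ is the best constant. The same inequality holds for a weighted margin which, on a chaotic attractor, is positive exactly when $\lambda(\gamma)<0$. Second, if the instantaneous part of the linearization is uniformly stable, the margin outside a critical circle is exponentially small in $\tau$, see Eq.~\eqref{eq:fragile}. Third, for POs the MSF itself is logarithmic in $|\gamma|$, with an error bound that is uniform in the orbit and allows the period to grow with the delay, see Eq.~\eqref{eq:po}. An example in Sec.~\ref{sec:po} shows that for longer periods $\lambda$ need be neither symmetric nor monotone. A general statement therefore has to involve more than the exponent.

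Our starting point is the substitution $\xi\mapsto e^{-zt}\xi$. It underlies the scaling arguments of \cite{HEI11,HEI13}, and for imaginary $z$ it is standard in the theory of evolution semigroups \cite{CHI99}. The margin is taken from robust control \cite{HIN89}. As in \cite{FLU11}, stability always means linear stability.

\section{Stability margin of synchronized solutions}

We study the network
\begin{equation}\label{eq:network}
  \dot x^i(t)=f[x^i(t)]+\sum_{j=1}^N g_{ij}\,h[x^j(t-\tau)],\qquad x^i\in\mathbb R^d,
\end{equation}
where $f$ and $h$ are $C^1$ and all rows of $G=(g_{ij})$ have the sum $\sigma$. Let $\bar x$ be a bounded solution of $\dot{\bar x}=f[\bar x]+\sigma h[\bar x(t-\tau)]$, and put $A(t)=Df[\bar x(t)]$ and $B(t)=Dh[\bar x(t-\tau)]$. A perturbation along an eigenvector of $G$ with eigenvalue $\gamma$, driven by a disturbance $\eta$, obeys
\begin{equation}\label{eq:mse}
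  \dot\xi(t)=[A(t)-s]\,\xi(t)+\gamma B(t)\,\xi(t-\tau)+\eta(t)
\end{equation}
with $s=0$. The parameter $s\in\mathbb C$ is auxiliary. In this section $A$ and $B$ may be any bounded measurable complex $d\times d$ matrix functions on $[0,\infty)$, and they may depend on $\tau$ in any way. We use Euclidean norms and assume $\|B(t)\|\le b$.

Let $U_\gamma(t,u)$ be the evolution operator on $C([-\tau,0],\mathbb C^d)$ for $s=0$, $\eta=0$. The MSF and its uniform version, the Bohl exponent, are
\begin{align*}
  \lambda(\gamma)&=\limsup_{t\to\infty}t^{-1}\ln\|U_\gamma(t,0)\|,\\
  \Lambda(\gamma)&=\inf\Big\{\alpha:\ \sup_{t\ge u\ge0}e^{-\alpha(t-u)}\|U_\gamma(t,u)\|<\infty\Big\}.
\end{align*}
We have $\lambda\le\Lambda$. For $T$-periodic coefficients both equal $T^{-1}\ln\spr U_\gamma(T,0)$, where $\spr$ denotes the spectral radius.

Let $R(\gamma,s)\eta$ be the solution of Eq.~\eqref{eq:mse} that vanishes for $t\le0$. We define the \emph{stability margin} by
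\begin{equation*}
  \beta(\gamma,s)=\|R(\gamma,s)\|^{-1},\qquad \beta(\gamma)=\beta(\gamma,0),
\end{equation*}
with the operator norm of $L^2([0,\infty),\mathbb C^d)$ and with $\beta=0$ if $R$ is not bounded there. Note that $\beta$ is not a decay rate and need not be small for large delay. For Ikeda or Mackey--Glass units, where $A=-a$, one has $\beta(\gamma)\ge a-b|\gamma|$ for all $\tau$, however chaotic $\bar x$ is.

We need three elementary properties of the margin. Write $(S\xi)(t)=\xi(t-\tau)$, with functions extended by zero to $t<0$, and consider
\begin{equation*}
  D(\gamma,s)=\frac{d}{dt}+s-A-\gamma BS
  \qquad\text{on }\{\xi\in H^1:\ \xi(0)=0\}.
\end{equation*}
The margin is positive if and only if $D$ has a bounded inverse. The inverse is then $R$, it is holomorphic in the parameters, and $\beta=\inf\|D\xi\|/\|\xi\|$. By the Neumann series, adding an operator of norm $\varepsilon$ to $D$ changes $\beta$ by at most $\varepsilon$. This gives the first property,
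\begin{equation}\label{eq:lip}
  |\beta(\gamma,s)-\beta(\gamma',s')|\le|s-s'|+b|\gamma-\gamma'| .
\end{equation}
In the same way $\beta(\gamma,s)\ge s-\|A\|_\infty-b|\gamma|$ for $s>0$.

The second property is
\begin{equation}\label{eq:gauge}
  \beta(\gamma e^{-z\tau},z)\ge\beta(\gamma)\qquad\text{for }\re z\ge0 .
\end{equation}
Indeed, substitution shows that $R(\gamma e^{-z\tau},z)=e^{-zt}R(\gamma,0)e^{zt}$, which settles the case $\re z=0$. If $\xi=R(\gamma,0)\eta$ with $\eta$ locally square integrable, causality gives $\beta(\gamma)^2\int_0^t|\xi|^2\le\int_0^t|\eta|^2$ for all $t$. For $\alpha=\re z>0$ we integrate this against $2\alpha e^{-2\alpha t}dt$ and obtain $\beta(\gamma)\|e^{-zt}\xi\|\le\|e^{-zt}\eta\|$, as required.

The third property is Perron's classical criterion: for real $\alpha$,
\begin{equation}\label{eq:perron}
  \Lambda(\gamma)<\alpha\quad\Longleftrightarrow\quad\beta(\gamma e^{-\alpha\tau},\alpha)>0 .
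\end{equation}
By substitution it suffices to treat $\alpha=0$. If $\Lambda(\gamma)<0$, then $R$ is bounded by variation of constants and Young's inequality. Conversely, if $\beta(\gamma)>0$, then $\beta(\gamma e^{\varepsilon\tau},-\varepsilon)>0$ for some $\varepsilon>0$. Take an unforced solution $\xi$ that starts at time $u$ from a history of norm one. Multiply it by $e^{\varepsilon(t-u)}$ and by a cutoff that rises linearly from $0$ to $1$ on $[u,u+1]$. The product solves Eq.~\eqref{eq:mse} with parameters $(\gamma e^{\varepsilon\tau},-\varepsilon)$ and a forcing that is supported in $[u,u+1+\tau]$ and bounded independently of $u$. The product is thus bounded in $H^1$, and hence pointwise, independently of $u$. So $\Lambda(\gamma)\le-\varepsilon$.

We first treat an arbitrary trajectory. We then turn to FPs, POs and chaotic attractors.

\subsection{An arbitrary trajectory in the synchronization manifold}\label{sec:general}

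The proof of Eq.~\eqref{eq:main} rests on an interpolation between two frequencies. Suppose that $\beta(\gamma,i\omega_\pm)\ge\beta_0$, where $\omega_+-\omega_-=2\Omega$ and $0<\Omega<\beta_0$. For $\xi$ in the domain of $D$ with $\|\xi\|=1$, the function $\|D(\gamma,0)\xi+i\omega\xi\|^2$ is a quadratic polynomial in $\omega$ with leading coefficient one. It is at least $\beta_0^2$ at $\omega_\pm$. Between these points it is therefore at least
\begin{equation*}
  \beta_0^2-(\omega-\omega_-)(\omega_+-\omega)\ge\beta_0^2-\Omega^2 .
\end{equation*}
Hence $\beta(\gamma,i\omega)^2$ is either zero or at least $\beta_0^2-\Omega^2$. It is continuous by Eq.~\eqref{eq:lip} and positive at $\omega_-$, so it cannot be zero. We conclude that
\begin{equation}\label{eq:interp}
  \beta(\gamma,i\omega)^2\ge\beta_0^2-\Omega^2\qquad\text{for }\omega_-\le\omega\le\omega_+ .
\end{equation}

Now let $\beta_0=\beta(\gamma_0)$ and $r=|\gamma_0|$. We may assume $\beta_0>\pi/\tau$ and $r>0$, since otherwise Eq.~\eqref{eq:main} is trivial. Put $c=(\beta_0^2-\pi^2/\tau^2)^{1/2}$. For $\gamma=\gamma_0e^{i\psi}$ with $0\le\psi<2\pi$, the two frequencies
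\begin{equation*}
  \omega_-=-\psi/\tau,\qquad\omega_+=(2\pi-\psi)/\tau
\end{equation*}
satisfy $\gamma_0e^{-i\omega_\pm\tau}=\gamma$. By Eq.~\eqref{eq:gauge} we have $\beta(\gamma,i\omega_\pm)\ge\beta_0$. Equation~\eqref{eq:interp} with $\omega=0$ and $\Omega=\pi/\tau$ then gives $\beta(\gamma)\ge c$ on the whole circle $|\gamma|=r$.

To reach the interior we deform the disc, as in Hartogs' continuity principle. For $\alpha\ge0$ let
\begin{equation*}
  v(\alpha)=\min\{\beta(\gamma,\alpha):\ |\gamma|\le re^{-\alpha\tau}\}.
\end{equation*}
This function is continuous, and it is positive for large $\alpha$. On the boundary of each of these discs $\beta(\gamma,\alpha)\ge c$, by Eq.~\eqref{eq:gauge} and the bound just proved. If $v(\alpha)>0$, then $R(\gamma,\alpha)$ is holomorphic on the closed disc, and the maximum principle yields $v(\alpha)\ge c$. Thus $v$ takes no value in $(0,c)$, and by continuity $v(0)\ge c$. This proves Eq.~\eqref{eq:main}.

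To express the result in radial form, define
\begin{equation*}
  m(r)=\min_{|\gamma|\le r}\beta(\gamma),\qquad r_b=\inf\{r\ge0:\ m(r)=0\}.
\end{equation*}
The function $m$ is continuous and nonincreasing, and $r_b\in[0,\infty]$ is the radius of the largest centered open disc on which $\Lambda<0$. We have shown: \emph{for every $\tau>0$, all bounded coefficients $A$, $B$, and every $\gamma\in\mathbb C$,}
\begin{equation}\label{eq:radial}
  m(|\gamma|)^2\ \le\ \beta(\gamma)^2\ \le\ m(|\gamma|)^2+\frac{\pi^2}{\tau^2}.
\end{equation}
The margin thus differs from a rotationally symmetric, monotone function by at most $\pi/\tau$, and by at most $\pi^2/(2m\tau^2)$ where $m>0$.

The argument also applies to maps, $\xi_{k+1}=A_k\xi_k+\gamma B_k\xi_{k-\tau}+\eta_{k+1}$ with integer $\tau\ge2$. Here $D(\gamma,z)=z-S_1A-\gamma S_1BS_1^\tau$ acts on $\ell^2$, $S_1$ is the unit delay, and $\beta(\gamma)=\beta(\gamma,1)$. Equation~\eqref{eq:gauge} becomes $\beta(\gamma z^{-\tau},z)\ge\beta(\gamma)$ for $|z|\ge1$. For $|\gamma|=|\gamma_0|$, two neighboring roots of $z^\tau=\gamma_0/\gamma$ span a chord of length $2\sin(\pi/\tau)$ that passes within $1-\cos(\pi/\tau)$ of $z=1$. We interpolate along the chord, move to $z=1$ by Eq.~\eqref{eq:lip}, and deform the disc with real $z\ge1$. For $\beta(\gamma_0)>2\sin[\pi/(2\tau)]$ and $|\gamma|\le|\gamma_0|$ this gives
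\begin{equation*}
  \beta(\gamma)\ge\big[\beta(\gamma_0)^2-\sin^2(\pi/\tau)\big]^{1/2}-1+\cos(\pi/\tau)>0 .
\end{equation*}
In the rest of the paper we consider flows.

\subsection{The margin outside the critical circle}

For $|\gamma|\ge r_b$, Eq.~\eqref{eq:radial} gives $\beta(\gamma)\le\pi/\tau$. Much more is true if the transition matrix $X$ of $\dot\xi=A(t)\xi$ satisfies
\begin{equation}\label{eq:weak}
  \|X(t,u)\|\le Me^{-a(t-u)}\qquad(t\ge u\ge0)
\end{equation}
with $a>0$. Such constants exist if and only if $\Lambda(0)<0$. For $\re s>-a$ let $K(s)=R(0,s)BS$, that is,
\begin{equation}\label{eq:K}
  [K(s)\xi](t)=\int_0^te^{-su}X(t,t-u)B(t-u)\,\xi(t-u-\tau)\,du .
\end{equation}
Then $\|K(s)\|\le Mb/(a+\re s)$ and $D(\gamma,s)=D(0,s)[I-\gamma K(s)]$. Hence $\beta(\gamma,s)>0$ if and only if $I-\gamma K(s)$ is invertible. With $K=K(0)$ we find $r_b=1/\spr K$.

Suppose that $\beta(\gamma)>0$, and let $F=(I-\gamma K)^{-1}=I+\gamma R(\gamma,0)BS$. On bounded time intervals $F=\sum_j\gamma^jK^j$ is a finite sum. Its $j$th term is the echo of a disturbance after $j$ round trips. We show that the first
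\begin{equation}\label{eq:n}
  n=\Big\lfloor\frac{a\tau}{4\ln q}\Big\rfloor,\qquad q=\max\Big\{2,\frac{2Mb|\gamma|}{a}\Big\},
\end{equation}
echoes are too well separated in time to cancel.

Assume $n\ge1$. Iterating Eq.~\eqref{eq:K}, we see that $(K^j\xi)(t)$ is an integral of $\xi(t-j\tau-u)$ over $u\ge0$ against a kernel of norm at most $(Mb)^ju^{j-1}e^{-au}/(j-1)!$. Split $K^j=K_j'+K_j''$ into the parts $u<\tau/2$ and $u\ge\tau/2$. Young's inequality gives
\begin{equation*}
  \|\gamma^jK_j''\|\le e^{-a\tau/4}q^j\le2^{j-n}\qquad(1\le j\le n),
\end{equation*}
so that $E=\sum_{j=1}^n\gamma^jK_j''$ has norm at most $2$.

For integers $k\ge0$ put $t_k=k\tau/2$. Let $P_k$ and $Q_k$ be the multiplications by the indicator functions of $[t_k,t_{k+1})$ and $[t_k+n\tau,t_k+(n+1)\tau)$. The function $K^jP_k\xi$ vanishes before $t_k+j\tau$, and $K_j'P_k\xi$ is supported in $[t_k+j\tau,t_k+(j+1)\tau]$. Therefore
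\begin{equation*}
  Q_k(F-E)P_k=\gamma^nK_n'P_k .
\end{equation*}
Every time lies in at most two of the intervals that define the $Q_k$. Summing over $k$ we obtain
\begin{equation*}
  \|\gamma^nK_n'\xi\|^2\le2\sum_k\|(F-E)P_k\xi\|^2\le2(\|F\|+2)^2\|\xi\|^2 .
\end{equation*}
Adding $\gamma^nK_n''$ gives
\begin{equation}\label{eq:echo}
  (|\gamma|\spr K)^n\le\|\gamma^nK^n\|\le2\|F\|+4 ,
\end{equation}
which is trivially true for $n=0$ as well. Since $\|F\|\le1+b|\gamma|/\beta(\gamma)$, we have shown: \emph{under condition \eqref{eq:weak}, every $\gamma$ with $\beta(\gamma)>0$ satisfies}
\begin{equation}\label{eq:fragile}
  \frac{2b|\gamma|}{\beta(\gamma)}\ \ge\ \Big(\frac{|\gamma|}{r_b}\Big)^{n}-6 ,
\end{equation}
\emph{with $n$ given by Eq.~\eqref{eq:n}.} For fixed $M$, $a$, $b$, $|\gamma|$ and a fixed ratio $|\gamma|/r_b>1$, the amplification of disturbances is thus at least exponential in $\tau$.

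We will also need the function $\phi(\alpha)=\ln\spr K(\alpha)$ for $\alpha>-a$. By Eq.~\eqref{eq:K}, $K(s+i\omega)$ is unitarily equivalent to $e^{i\omega\tau}K(s)$, so $\|K(s)^j\|$ depends only on $\re s$. By the three lines theorem $\ln\|K(\alpha)^j\|$ is convex. It is bounded above as $\alpha\to\infty$ and hence nonincreasing. Dividing by $j$ and letting $j\to\infty$, we find that $\phi$ is convex and nonincreasing.

\subsection{A synchronized fixed point}\label{sec:fp}

For constant $A$ and $B$ the Laplace transform gives
\begin{equation}\label{eq:laplace}
  \beta(\gamma)=\inf_{\re z\ge0}s_{\min}\big(z-A-\gamma e^{-z\tau}B\big),
\end{equation}
where $s_{\min}$ is the smallest singular value. If $\beta(\gamma)>0$, the infimum may be restricted to imaginary $z$. Hence $m(r)$ is either zero or equal to the nonincreasing function
\begin{equation*}
  \tilde m(r)=\inf\{s_{\min}(i\omega-A-wB):\ \omega\in\mathbb R,\ |w|\le r\}.
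\end{equation*}
If the eigenvalues of $A$ have negative real parts, then $m(0)>0$, and continuity gives $m=\tilde m$. This function does not depend on $\tau$, and $r_b$ is the critical radius given by the pseudo-continuous spectrum \cite{LIC11,FLU11}. In particular, a margin above $\pi/\tau$ at a single delay implies stability at all delays.

We now show that Eq.~\eqref{eq:main} is sharp already for FPs. By rescaling time we may take $\tau=1$. Fix $\kappa\ge0$ and $0<\varepsilon<1$, let $\beta_0=(\kappa^2+\pi^2)^{1/2}$, and consider
\begin{equation*}
  p_\theta(w)=-\kappa-\beta_0(1+w)^\theta,\qquad|w|\le1,
\end{equation*}
with the principal branch and $\theta\downarrow0$. We have $\re p_\theta\le-\kappa$ and $\im p_\theta\to0$ uniformly. Let $\re z\ge0$. If $|1+e^{-z}|\ge\theta$, then $\re p_\theta(e^{-z})\le-\beta_0+o(1)$. If $|1+e^{-z}|<\theta$, then $|\im z|\ge\pi-o(1)$. In both cases $|z-p_\theta(e^{-z})|\ge\beta_0-o(1)$, uniformly in $z$. The binomial series of $p_\theta$ converges uniformly on the closed disc. Truncating it and adjusting the constant term, we obtain a real polynomial $p(w)=\sum_{j=0}^Jp_jw^j$ with
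\begin{equation}\label{eq:poly}
  p(-1)=-\kappa,\qquad|z-p(e^{-z})|\ge\beta_0-\varepsilon/2\quad\text{for }\re z\ge0 .
\end{equation}

We realize $p$ with a single delay by adding fast variables. With a large parameter $\nu$, let
\begin{align*}
  \dot\xi_0&=p_0\xi_0+\nu\sum_{j=1}^Jp_j\xi_j+\eta_0,\\
  \dot\xi_1&=-\nu^2\xi_1+\gamma\nu\,\xi_0(t-1)+\eta_1,\\
  \dot\xi_j&=-\nu^2\xi_j+\gamma\nu^2\xi_{j-1}(t-1)+\eta_j\qquad(2\le j\le J).
\end{align*}
For $\gamma=1$ and $\re z\ge0$ put $w=e^{-z}\nu^2/(\nu^2+z)$, so that $|w|\le1$. The Laplace transformed equations give, uniformly in $z$,
\begin{equation*}
  \xi_j=\nu^{-1}w^j\xi_0+O(\nu^{-2}|\eta|)\quad(j\ge1),\qquad
  [z-p(w)]\,\xi_0=\eta_0+O(\nu^{-1}|\eta|).
\end{equation*}
For $|z|\ge\beta_0+\sum_j|p_j|$ we have $|z-p(w)|\ge\beta_0$. For the remaining $z$, we have $w\to e^{-z}$ uniformly as $\nu\to\infty$, and Eq.~\eqref{eq:poly} applies. Thus Eq.~\eqref{eq:laplace} gives $\beta(1)\ge\beta_0-\varepsilon$ for large $\nu$. For $\gamma=-1$ and $z=0$, the vector $\xi_0=1$, $\xi_j=(-1)^j/\nu$ corresponds to $\eta=(\kappa,0,\dots,0)$, so $\beta(-1)\le\kappa$.

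In summary, \emph{for all $\tau>0$, $\kappa\ge0$ and $\varepsilon>0$ there are real constant matrices $A$, $B$ with}
\begin{equation}\label{eq:sharp}
  \beta(-1)\le\kappa,\qquad\beta(1)\ge(\kappa^2+\pi^2/\tau^2)^{1/2}-\varepsilon .
\end{equation}
The bound \eqref{eq:main} is therefore optimal at every level of the margin. For $\kappa=0$ the equation with $\gamma=-1$ has a nonzero constant solution, so no threshold below $\pi/\tau$ guarantees stability on the disc.

\subsection{A synchronized periodic orbit}\label{sec:po}

Let $A$ and $B$ have a period $T\ge1$, not necessarily minimal, and let Eq.~\eqref{eq:weak} hold. Then $\lambda=\Lambda$. Fix $r_*\ge1$ and assume
\begin{equation}\label{eq:range}
  r_b\le r_*,\qquad1/r_*\le|\gamma|\le r_* .
\end{equation}
In this subsection $C$, $C_1$, $C_2$ and $L$ are positive constants that depend only on $M$, $a$, $b$, $r_*$, and $C$ may change from line to line. We take $\varepsilon=dT/\tau$ sufficiently small in terms of the same four numbers, so that $\tau\ge1/\varepsilon$ is large. Put $\ell=\ln(|\gamma|/r_b)$. Since $r_b\ge a/(Mb)$, we have $|\ell|\le C$.

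The convex function $\phi$ is at most $\ln(2Mb/a)$ for $|\alpha|\le a/2$, and $\phi(0)\ge-\ln r_*$. Hence $|\phi(\alpha)-\phi(0)|\le C|\alpha|$ on this interval, that is,
\begin{equation}\label{eq:spr}
  \big|\ln\spr[\gamma e^{-\alpha\tau}K(\alpha)]-(\ell-\alpha\tau)\big|\le C|\alpha| .
\end{equation}
For $\alpha\tau=\ell+C_1/\tau$ with $C_1$ large, this spectral radius is below one. Equation~\eqref{eq:perron} then gives the upper bound $\tau\lambda(\gamma)\le\ell+C_1/\tau$.

For the lower bound suppose that $\tau\lambda(\gamma)<\ell-2\delta$ with $0<\delta\le1/2$, and put $\alpha=(\ell-\delta)/\tau$. Then $F=[I-\gamma e^{-\alpha\tau}K(\alpha)]^{-1}$ is bounded. We will bound its norm from above by periodicity and from below by Eq.~\eqref{eq:echo}.

Let $\hat K(s)$ be the operator \eqref{eq:K} on $L^2(\mathbb R/T\mathbb Z,\mathbb C^d)$, with the integral extended over all $u\ge0$. For $\re s\ge-a/2$ its norm is at most $2Mb/a$. Its kernel, folded onto $0\le u<T$, is bounded by $Mbe^{-au/2}/(1-e^{-aT/2})$, so the Hilbert--Schmidt norm satisfies $\|\hat K(s)\|_2^2\le CdT$. Define the holomorphic functions
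\begin{equation*}
  Y(z)=\gamma e^{-z}\hat K(z/\tau),\qquad
  \Delta(z)={\det}_2[I-Y(z)]=\prod_j(1-y_j)e^{y_j},
\end{equation*}
where the $y_j$ are the eigenvalues of $Y(z)$. We use the standard bounds \cite[Sec.~XI.6]{DUN63}
\begin{equation}\label{eq:carleman}
  \sum_j|y_j|^2\le\|Y\|_2^2,\quad
  |\Delta|\le e^{\|Y\|_2^2/2},\quad
  |\Delta|\,\|(I-Y)^{-1}\|\le e^{(1+\|Y\|_2^2)/2},
\end{equation}
the last of which is Carleman's inequality. The first implies $|\Delta|\ge e^{-\|Y\|_2^2}$ if $\|Y\|\le1/2$. A zero $z$ of $\Delta$ yields a nonzero solution $e^{zt/\tau}\zeta(t)$ of the unforced equation with periodic $\zeta$. All zeros therefore have $\re z<\ell-2\delta$.

Let $\re z_0=\ell-\delta$, and choose $L\ge1$ so that $\|Y(z_1)\|\le1/2$ at $z_1=z_0+L$. Then $|\Delta(z_1)|\ge e^{-CdT}$, while $|\Delta|\le e^{CdT}$ for $|z-z_1|\le4L$. By Jensen's formula the disc $|z-z_1|<2L$ contains at most $CdT$ zeros. Divide $\Delta$ by the Blaschke product of this disc with these zeros. The quotient has no zeros in the disc and obeys the same two bounds there. By Harnack's inequality its modulus at $z_0$ is at least $e^{-CdT}$. Each Blaschke factor has modulus at least $\delta/(4L)$ at $z_0$. With Eq.~\eqref{eq:carleman} we arrive at
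\begin{equation}\label{eq:resolvent}
  \|[I-Y(z_0)]^{-1}\|\le\delta^{-CdT}\qquad\text{whenever }\re z_0=\ell-\delta .
\end{equation}

The Bloch transform $\xi_\omega(t)=\sum_je^{-i\omega(t+jT)}\xi(t+jT)$, $0\le\omega<2\pi/T$, is isometric up to a constant factor. It turns $\gamma e^{-\alpha\tau}K(\alpha)$ into the family $Y(\alpha\tau+i\omega\tau)$. Equation~\eqref{eq:resolvent} thus shows that $I-\gamma e^{-\alpha\tau}K(\alpha)$ is bounded below by $\delta^{CdT}$, and $\|F\|\le\delta^{-CdT}$.

On the other hand we may apply Eq.~\eqref{eq:echo} with $A-\alpha$, $\gamma e^{-\alpha\tau}$ and $a/2$ in place of $A$, $\gamma$ and $a$. Then $\tau/C\le n\le C\tau$, and Eq.~\eqref{eq:spr} gives $e^{n(\delta-C/\tau)}\le2\|F\|+4$. The two bounds together imply $\delta\le C_2\varepsilon\ln(1/\delta)$. For small $\varepsilon$ this is false at $\delta=2C_2\varepsilon\ln(1/\varepsilon)$, so $\tau\lambda(\gamma)\ge\ell-2\delta$ for this $\delta$.

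We have shown: \emph{there are $C$ and $\varepsilon_0>0$, depending only on $M$, $a$, $b$, $r_*$, such that Eqs.~\eqref{eq:weak}, \eqref{eq:range} and $dT\le\varepsilon_0\tau$ imply}
\begin{equation}\label{eq:po}
  -C\,\frac{dT}{\tau}\ln\frac{\tau}{dT}\ \le\ \tau\lambda(\gamma)-\ln\frac{|\gamma|}{r_b}\ \le\ \frac C\tau .
\end{equation}
The orbit, its period and the dimension may all vary with the delay.

The condition $dT/\tau\to0$ cannot be weakened to $dT=O(\tau)$. To see this, take $d=1$, an integer $T\ge2$, and $\tau=T-1/2$. Define $c_1,\dots,c_T$ by
\begin{equation*}
  \prod_{k=1}^T(1-c_kw)=\big(1-\tfrac23w\big)^T+2^{-T}w
\end{equation*}
and continue them periodically. The right side has no zero with $|w|\le3/4$, so $|c_k|<4/3$. Let $A=-\ln2$, and let $B=2\sqrt2\,c_k$ on $[k,k+\frac12)$ and $B=0$ on $[k+\frac12,k+1)$. Thus $M=1$, $a=\ln2$ and $b=4$ for all $T$. The delayed term only reads the second halves of the unit intervals, where $\xi$ decays freely. Floquet solutions therefore correspond one to one to those of the recursion
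\begin{equation*}
  y_k=\tfrac12y_{k-1}+\gamma c_k\,y_{k-T},\qquad y_k=\xi(k+\tfrac12).
\end{equation*}
For $\gamma\ne0$, a nonzero solution with $y_{k+T}=\mu y_k$ exists if and only if $w=\gamma/\mu$ satisfies $\prod_k(1-c_kw)=2^{-T}/\mu$, that is,
\begin{equation*}
  \big(1-\tfrac23w\big)^T=2^{-T}w\,(\gamma^{-1}-1).
\end{equation*}
For $\gamma=1$ the only nonzero multiplier is $\mu=2/3$. For any other fixed $\gamma\ne0$, taking $T$th roots and applying Hurwitz's theorem gives a root $w\to3/4$ as $T\to\infty$, and hence a multiplier $\mu\to4\gamma/3$. \emph{For all large $T$ the point $\gamma=1$ is stable, while $\gamma=-1$ and $\gamma=0.9$ are unstable.} Both symmetry and monotonicity of $\tau\lambda$ fail by an amount of order one. Separating real and imaginary parts gives a real example with $d=2$, since the $\bar c_k$ define the same polynomial.

The dimension cannot be dropped from Eq.~\eqref{eq:po} either. Take the direct sum of $J$ copies of the example, shifted in time by multiples of $T'=T/J$. It has the same MSF, and a time shift by $T'$ conjugates its coefficients by a cyclic permutation matrix. Write this matrix as $e^{T'H}$ with $H$ skew-Hermitian. The unitary substitution $\xi=e^{tH}\zeta$ gives a system with the same $M$, $a$, $b$, with dimension $J$ and with period $(\tau+\frac12)/J$.

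\subsection{A synchronized chaotic attractor}\label{sec:chaos}

Equation~\eqref{eq:main} applies to chaotic trajectories as it stands. Here, however, one may have $\lambda(\gamma)<0\le\Lambda(\gamma)$, as in the bubbling regime, and then $\beta(\gamma)=0$. To cover this regime we allow weights that absorb the bursts.

Call $W(t)=\exp\int_0^t\alpha(u)\,du$ \emph{admissible} if $\alpha$ is real, bounded and measurable and $\limsup_{t\to\infty}t^{-1}\ln W(t)\le0$. Set $W=1$ for $t<0$. Let $\beta_W$ be the margin when $\xi$ and $\eta$ are measured by $\|\xi/W\|$ and $\|\eta/W\|$, and define
\begin{equation*}
  \beta^*(\gamma)=\sup\{\beta_W(\gamma):\ W\text{ admissible}\}\ \ge\ \beta(\gamma).
\end{equation*}
The substitution $\xi=W\zeta$ shows that $\beta_W$ is the ordinary margin for the bounded coefficients $A(t)-\alpha(t)$ and $B(t)W(t-\tau)/W(t)$. Hence Eq.~\eqref{eq:main} holds for every $\beta_W$, and so for $\beta^*$. By Eq.~\eqref{eq:perron}, $\beta^*(\gamma)>0$ implies $\lambda(\gamma)<0$.

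The converse holds for typical trajectories, by the classical construction of upper functions due to Vinograd and Millionshchikov. Let $\mathbb P$ be an ergodic invariant probability measure with compact support for the dynamics in the SM, and write $\bar x_t$ for the history at time $t$. By Kingman's subadditive ergodic theorem, $\lambda(\gamma)$ almost surely equals $\inf_{\ell>0}\ell^{-1}\int\ln\|U_\gamma(\ell,0)\|\,d\mathbb P$. Suppose that this number is negative. Truncating from below, we find $\ell>0$ and a bounded function $g$ on the support of $\mathbb P$ with
\begin{equation*}
  g(\bar x_0)\ge\ell^{-1}\ln\|U_\gamma(\ell,0)\|,\qquad\int g\,d\mathbb P=-\varepsilon<0 .
\end{equation*}
Divide $[u,t]$ into blocks of length $\ell$ and two shorter end pieces, and average over the position of the first block. This gives
\begin{equation*}
  \ln\|U_\gamma(t,u)\|\le\text{const}+\int_u^tg(\bar x_v)\,dv .
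\end{equation*}
By Birkhoff's theorem $\alpha(t)=g(\bar x_t)+\varepsilon$ almost surely defines an admissible weight. The weighted equation has Bohl exponent at most $-\varepsilon$, so $\beta_W(\gamma)>0$.

Thus \emph{$\beta^*$ satisfies Eq.~\eqref{eq:main}, and for each $\gamma$ and almost every trajectory, $\beta^*(\gamma)>0$ if and only if $\lambda(\gamma)<0$.} The constant $\pi$ is again optimal, by the example of Sec.~\ref{sec:fp} with $\kappa=0$.

For the unweighted margin we have exponential bounds in two cases, which are the uniform analogues of weak and strong chaos \cite{HEI11}. First let Eq.~\eqref{eq:weak} hold, and let $\lambda_m=\lambda(\sigma)>0$ be the Lyapunov exponent within the SM. By Eq.~\eqref{eq:perron} the operator $I-\sigma e^{-\lambda_m\tau}K(\lambda_m)$ is not invertible. Since $\phi$ is nonincreasing, this implies $r_b\le|\sigma|e^{-\lambda_m\tau}$. The right side is the critical radius predicted in \cite{HEI11}. Equation~\eqref{eq:fragile} now gives
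\begin{equation}\label{eq:weakchaos}
  \beta(\gamma)\,\big(e^{n\lambda_m\tau}-6\big)\le2b|\gamma|\qquad\text{for }|\gamma|\ge|\sigma| .
\end{equation}

Second, let $\Lambda(0)>0$ and $\tau\ge2t_A$, where $t_A=1/\|A\|_\infty$. For a unit vector $v$ apply the disturbance $\eta(t)=X(t,u)v/t_A$ on $[u,u+t_A]$, which has norm at most $e/\sqrt{t_A}$. The coupling does not act before $u+\tau$, so the response equals $X(t,u)v$ on $[u+\tau-t_A,u+\tau]$. Its norm is therefore at least $e^{-1}\sqrt{t_A}\,|X(u+\tau,u)v|$. Submultiplicativity gives $\sup_u\|X(u+\tau,u)\|\ge e^{\Lambda(0)\tau}$, and hence
\begin{equation}\label{eq:strongchaos}
  \beta(\gamma)\le e^2\|A\|_\infty\,e^{-\Lambda(0)\tau}\qquad\text{for all }\gamma\in\mathbb C .
\end{equation}

\section{Consequences for the classification of networks}

We return to the network \eqref{eq:network}, without assuming that $G$ is diagonalizable. Let $\Pi$ be the orthogonal projection onto the complement of $(1,\dots,1)$. Since $\Pi G=\Pi G\Pi$, the deviations of the units from their mean obey a closed linearized equation. It is Eq.~\eqref{eq:mse} with $I\otimes A$ and $G_\perp\otimes B$ in place of $A$ and $\gamma B$, where $G_\perp$ is the restriction of $\Pi G$ to the range of $\Pi$. Let $\beta(G)$ be the margin of this equation. The eigenvalues $\gamma_k$ of $G_\perp$ are the transversal eigenvalues of $G$, and $\gamma_{\max}$ denotes one of largest modulus.

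In an orthonormal basis that makes $G_\perp$ triangular, the response operator is block triangular with diagonal blocks $R(\gamma_k,0)$. Hence $\beta(G)\le\min_k\beta(\gamma_k)$, and $\beta(G)>0$ if and only if all $\beta(\gamma_k)>0$.

For a lower bound let $r=\|G_\perp\|$ and suppose $m(r)>0$. The series $R(\gamma,0)=\sum_j\gamma^jK^jR(0,0)$ converges in a neighborhood of $|\gamma|\le r$, and the response operator of the network is $\sum_jG_\perp^j\otimes K^jR(0,0)$. By the Sz.-Nagy dilation theorem \cite{NAG70}, there is a unitary operator $V$ on a larger space such that $G_\perp^j$ is the compression of $(rV)^j$ for all $j\ge0$. The spectral theorem for $V$ bounds the norm of the series by $\max_{|\gamma|=r}\|R(\gamma,0)\|$. Together with Eq.~\eqref{eq:radial} this gives, \emph{for every network,}
\begin{equation}\label{eq:net}
  m(\|G_\perp\|)^2\ \le\ \beta(G)^2\ \le\ m(|\gamma_{\max}|)^2+\frac{\pi^2}{\tau^2}.
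\end{equation}

If $G$ is normal, for instance symmetric or circulant, then $\|G_\perp\|=|\gamma_{\max}|$. This one number then determines $\beta(G)^2$ up to $\pi^2/\tau^2$, whatever the size of the network. In general we obtain a comparison principle: \emph{if one network synchronizes on $\bar x$ with a margin above $\pi/\tau$, then $\bar x$ is transversally stable in every network with the same units, delay and row sum whose $|\gamma_{\max}|$ is not larger.}

Following \cite{FLU11}, we say that a network is of type (A), (B) or (C) if $|\gamma_{\max}|$ is smaller than, equal to, or larger than $|\sigma|$. For $t\ge\tau$ the derivative $\dot{\bar x}$ solves the unforced equation with $\gamma=\sigma$. If $\beta(\sigma)>0$, it decays exponentially and $\bar x$ converges to a FP. All other dynamics, whether periodic, quasiperiodic or chaotic, therefore has $r_b\le|\sigma|$. For a FP with $\beta(\sigma)>\pi/\tau$, Eq.~\eqref{eq:radial} gives $r_b>|\sigma|$. This yields Table~\ref{tab}.

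\begin{table}[ht]
\caption{Classification of networks, valid for every delay. ``Stable'' means $\beta(G)>0$. The bound $\beta(G)\le\pi/\tau$ includes instability.}\label{tab}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{2.9cm}p{4.1cm}p{4.1cm}}
\toprule
 & $\bar x$ does not tend to a FP & FP with $\beta(\sigma)>\pi/\tau$\\
\midrule
(A) $|\gamma_{\max}|<|\sigma|$ & stable if $|\gamma_{\max}|<r_b$,\newline otherwise $\beta(G)\le\pi/\tau$ & stable\\
(B) $|\gamma_{\max}|=|\sigma|$ & $\beta(G)\le\pi/\tau$ & stable\\
(C) $|\gamma_{\max}|>|\sigma|$ & $\beta(G)\le\pi/\tau$ & stable if $|\gamma_{\max}|<r_b$,\newline otherwise $\beta(G)\le\pi/\tau$\\
\bottomrule
\end{tabular}
\end{table}

Some special cases illustrate the result.
\begin{itemize}
\item A bipartite network with $\sigma\ne0$, such as two mutually coupled units without self-feedback, has the transversal eigenvalue $-\sigma$. Unless $\bar x$ comes to rest, its worst-case amplification of disturbances is at least $\tau/\pi$. If $\lambda(\sigma)\ge0$, this remains true for every admissible weight. For chaos satisfying Eq.~\eqref{eq:weak}, the exponential bound \eqref{eq:weakchaos} applies.
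\item For $\sigma=0$ the synchronized solution is a trajectory of an isolated unit. If it is chaotic, Eq.~\eqref{eq:strongchaos} bounds $\beta(G)$ independently of the topology and of the coupling strength. This is a version, in terms of the margin, of the conjecture in \cite{KIN09} that such networks do not synchronize at large delay.
\end{itemize}

The method also covers links with different delays, where there is in general no MSF. Let the links with delay $\tau_l$ form a matrix $G^l$ with constant row sum $\sigma_l$, and let $D_\parallel$ be the analogue of $D$ for perturbations within the SM. Suppose that the network is strongly connected and that the total delay of every directed loop is a multiple of $L$, while the delay of some link is not. Let $t_j$ be the delay along a path from node $1$ to node $j$. It is well defined modulo $L$, and $\tau_l\equiv t_i-t_j$ whenever $g^l_{ij}\ne0$.

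For $\omega=\pm2\pi/L$, the ansatz $\xi^j(t)=e^{i\omega(t-t_j)}\zeta(t)$, with a disturbance of the same form, reduces the linearized network to the operator $D_\parallel+i\omega$ acting on $\zeta$. The $t_j$ are not all congruent, so the vector $(e^{-i\omega t_j})_j$ has a nonzero projection under $\Pi$. Both operators $D_\parallel\pm2\pi i/L$ therefore have at least the transversal margin $\beta(G)$ of the network. The proofs of Eqs.~\eqref{eq:interp} and \eqref{eq:perron} carry over to several delays. If $\beta(G)>2\pi/L$, they show that $D_\parallel$ is invertible and that $\bar x$ tends to a FP. Hence \emph{for all other dynamics}
\begin{equation*}
  \beta(G)\le2\pi/L .
\end{equation*}
This is a quantitative form, for arbitrary units, of the obstruction in the greatest common divisor rule of Kanter et al.\ \cite{KAN11}. For a unidirectional ring of $N\ge2$ units it gives $\beta(G)\le2\pi/(N\tau)$.

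\section{A two-unit test at finite delay}

In \cite{FLU11} it was proposed to find the critical radius with two units that have self-feedback $(\sigma+r)/2$ and mutual coupling $(\sigma-r)/2$. This motif has row sum $\sigma$ and $G_\perp=r$, so its margin is $\beta(r)$.

Our results show what such a test establishes. The example in Sec.~\ref{sec:po} shows that stability of the variational equation at $r$ alone does not imply stability for $|\gamma|\le r$, however large the delay. If the worst-case amplification in the motif is below $\tau/\pi$, then every network with row sum $\sigma$ and $|\gamma_{\max}|\le r$ is stable. If in addition $\|G_\perp\|\le r$, Eqs.~\eqref{eq:radial} and \eqref{eq:net} give
\begin{equation*}
  \beta(G)\ge\big[\beta(r)^2-\pi^2/\tau^2\big]^{1/2}.
\end{equation*}
By Eq.~\eqref{eq:sharp} the threshold $\tau/\pi$ cannot be raised. The test needs a bound for all disturbances, since individual test signals only bound the amplification from below.

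\section{Conclusion and outlook}

We have shown that the squared stability margin of a delay-coupled network is rotationally symmetric and monotone in the coupling eigenvalue up to $\pi^2/\tau^2$. This holds for every delay and every bounded synchronized solution, and the constant is optimal. It turns the classification of \cite{FLU11} into a rigorous statement at finite delay, which includes chaotic dynamics and coupling matrices that are not diagonalizable. For periodic orbits with a stable instantaneous part, the MSF itself has the universal form as long as $dT/\tau\to0$.

For chaotic dynamics in networks of types (B) and (C) we have proved that the margin is small, and not that it vanishes. The example of Sec.~\ref{sec:po} shows that stable points outside the critical circle cannot be excluded by bounds on the coefficients alone. Our extremal systems for the constant $\pi$ have large dimension, and we do not know the best constant for a given $d$. We also do not know the optimal rate in the lower bound of Eq.~\eqref{eq:po}.

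\end{document}
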